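# Exact Multifractal Spectrum of the Escape Probability in the Presence of Singular Disorder and Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a one-dimensional disordered lattice with traps, the escape probability evolves by random iteration of Möbius maps. We compute the scaling exponents $\tau(Q)$, $Q\ge0$, of its invariant measure for all Hölder continuous laws of the jump probabilities, singular laws included, and for any non-zero trapping. The measure always has a density, and $\tau(Q)$ is given by a formula involving a single site. When right and left jumps have the same law, $\tau(Q)$ has at most two linear branches. When the laws differ it can be strictly concave, and the singularity spectrum of the right-jump law reappears with a shift. Consequences for anomalous diffusion are discussed.

---

A particle that hops over random barriers, and may be absorbed on the way, is a basic model of transport in disordered matter; see [1] for a review of diffusion in random media. In one dimension its first passage probabilities obey a first-order recursion with random coefficients. They can therefore be studied as an iterated function system (IFS).

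Wichmann, Giacometti and Murthy [2] iterated this recursion numerically for power-law disorder. They reported that the invariant measure of the escape probability is multifractal and becomes uniform at weak disorder. They asked what happens for other kinds of disorder, and whether multifractality is tied to anomalous diffusion. Sire [3] then solved the power-law case. He found a density with one divergence and a Lifshitz tail, hence only two linear branches of $\tau(Q)$, and he traced the apparent multifractality to these features. His is the closest earlier result. It rests on a differential equation specific to the power law.

There is also a general theory of Möbius IFS. For finitely many exponentially separated maps, the dimension of the invariant measure is known [4], and a sharp criterion for absolute continuity has been announced [5]. If these maps contract, $\tau(Q)$ is known for $Q>1$ up to an undetermined linear branch [6]. For compact families of invertible maps there is a formula for the Frostman exponent [7]. The trapping problem, however, involves a continuum of maps, which may come arbitrarily close to constant maps.

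In this work we determine $\tau(Q)$ for arbitrary Hölder continuous disorder. We show that the nearly constant maps are the only source of anomalous exponents, because the others smooth the measure even when the disorder lives on a Cantor set of very small dimension. It follows that Sire's exponents are universal when right and left jumps have the same law. His conclusion that there is no multifractality does not extend to general disorder, and we exhibit continuous spectra of singularities. The one deep input is a theorem of Bourgain [8], in the form given in [9].

At site $x$ the particle jumps right with probability $p_x$ and left with probability $q_x$. It stays with probability $\gamma(1-p_x-q_x)$ and is trapped with probability $\kappa(1-p_x-q_x)$, where $0\le\gamma<1$ and $\kappa=1-\gamma$. All the $p_x$ and $q_x$ are independent, with laws $\mu$ and $\lambda$ on $[0,1/2]$ respectively. Our only assumption is that, for some $s>0$ and all intervals $I$,

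$$\mu(I)\le C|I|^s,\qquad \lambda(I)\le C|I|^s. \tag{1}$$

The model of [2] is $\mu=\lambda=\pi_\beta$, where $\pi_\beta([0,r])=(2r)^{1-\beta}$ and $0\le\beta<1$.

Let $\xi_x$ be the probability of ever passing from $x$ to $x+1$. Conditioning on the first step gives

$$\xi_x=F_{p_x,q_x}(\xi_{x-1}),\qquad F_{p,q}(y)=\frac p\Delta,\qquad \Delta=\kappa+\gamma p+q(\gamma-y). \tag{2}$$

For $0\le y\le1$ we have

$$\Delta-p=\kappa(1-p-q)+q(1-y)\ge0,\qquad \frac\kappa2\le\kappa+q(\gamma-y)\le\Delta\le1. \tag{3}$$

Thus $F_{p,q}$ maps $[0,1]$ into itself. Its value at $y=\gamma$ is $\phi(p)=p/(\kappa+\gamma p)$, and $\phi$ is a diffeomorphism of $[0,1]$. Since $F'_{p,q}=pq/\Delta^2$,

$$pq\le F'_{p,q}(y)\le4\kappa^{-2}pq,\qquad |F_{p,q}(y)-\phi(p)|\le4\kappa^{-2}pq. \tag{4}$$

The value of $\xi_n$ depends on $\xi_0$ only through walks that go from $n$ down to $0$. Such a walk must survive a step at each of $n$ sites. The image of $[0,1]$ under $n$ random maps therefore has mean length at most $[1-\kappa\,\mathbb E(1-p-q)]^n$. Hence (2) has a unique stationary solution, which is ergodic and attracts every other solution. Its law $\nu$ is the invariant measure, and is the almost sure limit of the histogram of the $\xi_x$. Below, $(p,q,y)$ has law $\mu\times\lambda\times\nu$, so that $\xi=F_{p,q}(y)$ has law $\nu$.

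Divide the line into boxes $I_i=[i\epsilon,(i+1)\epsilon)$. For a finite measure $m$, the partition function and scaling exponents are

$$Z_m(Q,\epsilon)=\sum_{i:\,m(I_i)>0}m(I_i)^Q,\qquad \tau_m(Q)=\liminf_{\epsilon\to0}\frac{\ln Z_m(Q,\epsilon)}{\ln\epsilon}. \tag{5}$$

We also introduce a partition function that refers only to the disorder at one site:

$$W(Q,\epsilon)=\sum_i\big[\mathbb P(p\in I_i,\ pq\le\epsilon)\big]^Q,\qquad \omega(Q)=\liminf_{\epsilon\to0}\frac{\ln W(Q,\epsilon)}{\ln\epsilon}. \tag{6}$$

If $W$ vanishes for small $\epsilon$, we put $\omega=+\infty$. Our main result is the following.

**(A)** *Assume (1). For every $0\le\gamma<1$ the measure $\nu$ has a density, and*

$$\tau_\nu(Q)=\begin{cases}Q-1,&0\le Q\le1,\\ \min\{Q-1,\ \omega(Q)\},&Q>1.\end{cases} \tag{7}$$

*For $Q>1$ the density belongs to $L^Q$ if $\omega(Q)>Q-1$, and does not if $\omega(Q)<Q-1$. If $1/2$ lies in the supports of both $\mu$ and $\lambda$, then $\tau_\nu(Q)=-\infty$ for $Q<0$.*

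In particular, the exponents (7) do not depend on the strength of trapping.

To prove (A), fix $Q>1$ and put $\theta=1-1/Q$ and $\|m\|_\epsilon=Z_m(Q,\epsilon)^{1/Q}$. This is the $\ell^Q$ norm of the box masses, so it is monotone in $m$ and obeys Minkowski's inequality. We write $\asymp$ for equality up to constant factors. Three further properties hold because, in each comparison, a box meets boundedly many boxes of the other kind:

- $\|m\|_\epsilon$ changes by a bounded factor if $\epsilon$ does, or if mass is displaced by $O(\epsilon)$.
- The image of $m$ under a monotone map with derivative of size $\asymp t$ has norm $\asymp\|m\|_{\epsilon/t}$.
- The function $m^\epsilon(v)=m([v-\epsilon,v+\epsilon])/2\epsilon$ has $L^Q$ norm $\asymp\epsilon^{-\theta}\|m\|_\epsilon$.

For an event $E$, let $\nu_E=\mathbb P(\xi\in\cdot\,,E)$. We sort the maps by their contraction $pq$.

Consider first $E=\{pq\le\epsilon\}$. By (4), $\xi=\phi(p)+O(\epsilon)$ on $E$, so

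$$\|\nu_E\|_\epsilon\asymp W(Q,\epsilon)^{1/Q}. \tag{8}$$

Hölder's inequality also gives $Z_\nu\ge c\,\epsilon^{Q-1}$. Together these bounds show that $\tau_\nu\le\min\{Q-1,\omega\}$.

Next let $E=\{t/2<pq\le t\}$ with $\epsilon\le t$, and split $E$ according to the box $J$ of length $t$ that contains $p$. Every map concerned has derivative $\asymp t$, and $y$ is independent of $(p,q)$. By Minkowski's inequality,

$$\|\nu_{E\cap\{p\in J\}}\|_\epsilon\le C\,\mathbb P(p\in J,\ pq\le t)\,\|\nu\|_{\epsilon/t}.$$

By (4), this piece lies within $Ct$ of $\phi(J)$. A box of length $\epsilon$ meets boundedly many of these neighbourhoods. We may therefore add $Q$th powers, and obtain

$$\|\nu_E\|_\epsilon\le C\,W(Q,t)^{1/Q}\,\|\nu\|_{\epsilon/t}, \tag{9}$$

with $C$ independent of $t$ and $\epsilon$.

The main difficulty lies in the remaining maps, $E=\{pq>\delta\}$ with $\delta$ fixed. We claim that for every $\eta>0$ and all $\epsilon\le1$,

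$$\epsilon^{-\theta}\|\nu_E\|_\epsilon\le\eta\,\epsilon^{-\theta}\|\nu\|_\epsilon+C(\delta,\eta). \tag{10}$$

In the variables $u=\gamma-y$ and $v=1/\xi-\gamma$, one step of (2) is the affine map

$$v=A(u)=\frac{qu+\kappa}{p}.$$

On $E$ both $p$ and $q$ lie in $[\delta,1/2]$. Until (10) is proved, we draw them from $\mu$ and $\lambda$ conditioned on this interval. If either law gives it no mass, there is nothing to prove.

For an increasing affine map $G$, let $U_Gg=(G')^{-1/2}\,g\circ G^{-1}$. This is a unitary representation on $L^2(\mathbb R)$. Put $S=\mathbb E\,U_A$. We shall show that $S$ suppresses high frequencies:

$$N(R):=\sup\big\{\|Sg\|_2:\ \|g\|_2=1,\ \hat g=0\text{ on }[-R,R]\big\}\to0\quad\text{as }R\to\infty. \tag{11}$$

Sum-product estimates have been used before to bound averaging operators at high frequency and to obtain densities [10]. Here we combine them with a rearrangement of maps that preserves the slope, a device borrowed from the study of self-similar measures [11]. We need the following theorem [8, 9].

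*Let $X_1,\dots,X_N$, $N\ge2$, be independent bounded real variables. Suppose that $\mathbb E|X_l-X_l'|^{-s'}<\infty$ for each $l$, where $X_l'$ is an independent copy of $X_l$ and $1/N<s'\le1$. Then $\mathbb E\,e^{ikX_1\cdots X_N}\to0$ as $|k|\to\infty$.*

Let $\tilde A$ be an independent copy of $A$, with parameters $\tilde p,\tilde q$. Then $S^*S=\mathbb E\,U_G$, where $G=A^{-1}\circ\tilde A$ is given by

$$G(u)=ru+h,\qquad r=\frac{p\tilde q}{q\tilde p},\qquad h=\frac\kappa q\Big(\frac p{\tilde p}-1\Big). \tag{12}$$

The variable $h$ has no atoms and does not involve $\tilde q$.

Take $n$ independent copies $G_1,\dots,G_n$. For a permutation $\sigma$, the composition $G_{\sigma(1)}\circ\cdots\circ G_{\sigma(n)}$ is

$$u\mapsto r_1\cdots r_n\,(u+H_\sigma),\qquad H_\sigma=\sum_{j=1}^nh_{\sigma(j)}\prod_{l=j}^nr_{\sigma(l)}^{-1}. \tag{13}$$

All $n!$ compositions have the same law and the same slope. Hence $(S^*S)^n$ is the expectation of a unitary dilation applied after the Fourier multiplier $\frac1{n!}\sum_\sigma e^{-ikH_\sigma}$. For $g$ as in (11),

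$$\|Sg\|_2^{4n}\le\|(S^*S)^ng\|_2^2\le\sup_{|k|\ge R}\frac1{(n!)^2}\sum_{\sigma,\sigma'}\big|\mathbb E\,e^{ik(H_\sigma-H_{\sigma'})}\big|. \tag{14}$$

The first step is Jensen's inequality for the spectral measure of $S^*S$. The second uses convexity of the squared norm and Plancherel's formula.

Fix an integer $d\ge2$ with $d>1/s$, and let $n\ge d$. Suppose that $\sigma$ and $\sigma'$ first differ at position $j$, with $n-j+1\ge d$. The terms of (13) before position $j$ then cancel in $H_\sigma-H_{\sigma'}$.

Freeze all variables except $z_l=1/\tilde q_{\sigma(l)}$ for $j\le l\le n$. By (12), $H_\sigma-H_{\sigma'}$ is a polynomial of degree at most one in each $z_l$. The coefficient $c$ of $z_j\cdots z_n$ is a positive multiple of $h_{\sigma(j)}-h_{\sigma'(j)}$, so $c\ne0$ almost surely.

Apply the Cauchy–Schwarz inequality once in each $z_l$. Each application replaces the phase by its difference between $z_l$ and an independent copy $z_l'$, which removes the monomials not containing $z_l$. Writing $\mathbb E_z$ for the average over the unfrozen variables, we get

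$$\big|\mathbb E_z\,e^{ik(H_\sigma-H_{\sigma'})}\big|^{2^{n-j+1}}\le\mathbb E_{z,z'}\exp\Big[ikc\prod_{l=j}^n(z_l-z_l')\Big]. \tag{15}$$

The differences $z_l-z_l'$ are independent and bounded, and their laws satisfy a bound of the form (1). The quoted theorem therefore applies with any $s'\in(1/d,s)$, and (15) tends to zero. By dominated convergence, so does the corresponding term of (14).

The remaining pairs $(\sigma,\sigma')$ agree in their first $n-d+1$ positions. They form a fraction $(d-1)!/n!$ of all pairs. Consequently

$$\limsup_{R\to\infty}N(R)\le\big[(d-1)!/n!\big]^{1/(4n)}.$$

Letting $n\to\infty$ proves (11).

To pass from $L^2$ to $L^Q$, take a Schwartz function $\psi$ whose convolution multiplier equals $1$ on $[-1,1]$, and put $\psi_R(u)=R\psi(Ru)$. The operator $g\mapsto S(g-\psi_R*g)$ is bounded on $L^1$ and $L^\infty$, uniformly in $R$. By (11) its norm on $L^2$ tends to zero. By Riesz–Thorin interpolation, so does its norm on $L^Q$. Also $\|S(\psi_R*g)\|_Q\le C_\delta\|\psi_R\|_Q\|g\|_1$. Thus for every $\eta'>0$,

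$$\|Sg\|_Q\le\eta'\|g\|_Q+C(\delta,\eta')\|g\|_1. \tag{16}$$

Let $\tilde\nu$ be the law of $u$, and $m$ the law of $A(u)$ under the conditioned laws. The slopes of $A$ lie in $[\delta,1/\delta]$, so pointwise

$$m^\epsilon\le C_\delta\,S\big(\tilde\nu^{\epsilon/\delta}\big).$$

The function $\tilde\nu^{\epsilon/\delta}$ has integral one and $L^Q$ norm at most $C_\delta\,\epsilon^{-\theta}\|\nu\|_\epsilon$. On $E$ we have $\xi\ge\delta$, so the change of variable $\xi\mapsto v$ is bi-Lipschitz there. It sends $\nu_E$ to a measure bounded by $m$. Choosing $\eta'$ small in terms of $\delta$ and $\eta$, we deduce (10) from (16).

We now combine the three estimates. Put

$$M_n=2^{n\theta}\|\nu\|_{2^{-n}},\qquad w_n=2^{n\theta}W(Q,2^{-n})^{1/Q}.$$

Note that $M_0=1$, since $\xi<1$ almost surely. For $n\ge L\ge1$, use (8) with $\epsilon=2^{-n}$, use (9) with $t=2^{-l}$ for $L\le l<n$, and use (10) with $\delta=2^{-L}$ and $\eta=1/2$. This gives

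$$M_n\le C_L+C\sum_{l=L}^nw_lM_{n-l}, \tag{17}$$

where $C$ does not depend on $L$.

Take any $\zeta\ge0$ with $\zeta>\theta-\omega/Q$. Then $\sum_l w_l2^{-\zeta l}$ converges, so we can fix $L$ with $C\sum_{l\ge L}w_l2^{-\zeta l}\le1/2$. Induction in (17) shows that $2^{-\zeta n}M_n$ is bounded. In other words,

$$Z_\nu(Q,\epsilon)\le C\epsilon^{Q-1-\zeta Q}.$$

This proves (7) for $Q>1$. Together with the lower bounds on $Z_\nu$, it also shows that $\tau_\nu$ is a true limit whenever $\omega$ is.

If $\omega>Q-1$ we may take $\zeta=0$. The functions $\nu^\epsilon$ are then bounded in $L^Q$, so $\nu$ has a density in $L^Q$. Conversely, such a density forces $Z_\nu\le C\epsilon^{Q-1}$, and hence $\omega\ge Q-1$.

Define the exponents of the two laws at the origin,

$$a=\liminf_{r\to0}\frac{\ln\mu([0,r])}{\ln r},\qquad b=\liminf_{r\to0}\frac{\ln\lambda([0,r])}{\ln r}.$$

Both lie in $[s,\infty]$. For $0<c<\min\{a,b\}$, the moments $\mathbb Ep^{-c}$ and $\mathbb Eq^{-c}$ are finite, and

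$$W\le\mathbb P(pq\le\epsilon)^Q\le\big(\epsilon^c\,\mathbb Ep^{-c}\,\mathbb Eq^{-c}\big)^Q.$$

Therefore

$$\omega(Q)\ge Q\min\{a,b\}. \tag{18}$$

This exceeds $Q-1$ for $Q$ close to $1$, so $\nu$ always has a density $\rho$. For $0\le Q\le1$, concavity gives $\int_{\rho>0}\rho^Q\le\epsilon^{1-Q}Z_\nu\le C$. This proves the first line of (7).

For negative $Q$ we use a crude form of Sire's tail argument [3]. If $1/2$ lies in both supports, the map $F_{1/2,1/2}(y)=1/(2-y)$ sends the support of $\nu$ into itself. Its iterates tend to $1$, so $T(\epsilon)=\nu([1-\epsilon,1])$ is positive.

By (3), $1-\xi\ge\kappa(1-p-q)+q(1-y)$. For $\epsilon\le\kappa/4$, the event $\xi\ge1-\epsilon$ thus requires $p,q\ge1/2-\epsilon/\kappa$ and $y\ge1-4\epsilon$. Hence $T(\epsilon)\le C\epsilon^{2s}T(4\epsilon)$, and $T$ decays faster than every power. Since $Z_\nu\ge T(2\epsilon)^Q$ for $Q<0$, we get $\tau_\nu=-\infty$. This completes the proof of (A).

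Formula (7) has two regimes, according to which kind of jump is more often very unlikely.

**(B)** *Let $Q\ge1$. If $a\le b$, and in particular if $\mu=\lambda$, then*

$$\tau_\nu(Q)=\min\{Q-1,\ aQ\}. \tag{19}$$

*If $a>b$ and $b$ is a true limit, then*

$$\tau_\nu(Q)=\min\{Q-1,\ bQ+\tau_{\mu_b}(Q)\},\qquad d\mu_b=p^{-b}\,d\mu. \tag{20}$$

*When $\mu$ is supported away from zero, $\tau_{\mu_b}=\tau_\mu$.*

Indeed, the box $I_0$ contributes $\mu(I_0)^Q$ to $W$, and this term has exponent $aQ$. With (18) this gives (19).

For (20), note that $\epsilon\le\epsilon/p\le1$ on the other boxes. So, uniformly in $i\ge1$,

$$\mathbb P(p\in I_i,\ pq\le\epsilon)=\int_{I_i}\lambda([0,\epsilon/p])\,d\mu(p)=\epsilon^{b+o(1)}\mu_b(I_i).$$

For $i=0$ we have $\mu(I_0)\le\epsilon^b\mu_b(I_0)\le\epsilon^c\,\mathbb Ep^{-c}$ whenever $b<c<a$. Thus $\mu(I_0)$ and $\epsilon^b\mu_b(I_0)$ both have exponent $a$. The lower exponent of a sum of two positive terms is the smaller of their lower exponents. Hence $\omega=bQ+\tau_{\mu_b}$, as claimed.

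For $\pi_\beta$, Eq. (19) with $a=1-\beta$ is Sire's result. It now holds for every common Hölder law. For instance, the middle-thirds Cantor law on $[0,1/2]$ gives the same exponents as $\pi_\beta$ with $1-\beta=\ln2/\ln3$. In all cases the Rényi dimension $D(Q)=\tau_\nu(Q)/(Q-1)$ equals one near $Q=1$. The decrease of $D(1)$ reported in [2] therefore cannot persist as $\epsilon\to0$.

Equation (20) describes a new regime. Let $\lambda=\pi_\beta$, and let $\mu$ be the binomial measure on $[1/4,1/2]$ with weights $w$ and $1-w$, where $1/2<w<1$. For $Q\ge1$,

$$\tau_\nu(Q)=\min\big\{Q-1,\ (1-\beta)Q-\log_2[w^Q+(1-w)^Q]\big\}. \tag{21}$$

If $\beta>\log_2(1/w)$, the second branch takes over at a finite $Q$. It is strictly concave, for every trapping rate.

Curvature of $\tau$ alone does not establish a continuum of singularities, so we examine these directly. Put

$$\alpha_m(x)=\liminf_{r\to0}\frac{\ln m([x-r,x+r])}{\ln r},\qquad f_m(\alpha)=\dim_H\{x:\alpha_m(x)=\alpha\}.$$

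A measure with a density can have a non-trivial spectrum $f$; an example was constructed in [12]. Here such spectra are produced by the dynamics.

**(C1)** *Let $\mu$ be supported away from zero, and let $b$ be a finite true limit. Let $Q>1$ satisfy $bQ+\tau_\mu(Q)\le Q-1$. Suppose that $\{\alpha_\mu=\alpha\}$ carries a probability measure vanishing on all sets of dimension less than $Q\alpha-\tau_\mu(Q)$, and that this number is positive. Then $f_\nu(b+\alpha)=Q\alpha-\tau_\mu(Q)$.*

The hypothesis on $\mu$ is the usual multifractal formalism. It holds for binomial measures with $\alpha=\tau_\mu'(Q)$ [13]. For power-law left jumps no such hypothesis is needed. In the next two statements $0<\beta<1$ and $b=1-\beta$.

**(C2)** *Let $\lambda=\pi_\beta$, and let $\mu$ be any Hölder law supported away from zero. For every $\alpha<1$,*

$$\{\alpha_\nu=\alpha\}=\phi\big(\{\alpha_\mu=\alpha-b\}\big).$$

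*In particular, $f_\nu(\alpha)=f_\mu(\alpha-b)$.*

**(C3)** *Let $\mu=\lambda=(\pi_\beta+m)/2$, where $m$ is any Hölder law on $[1/4,1/2]$, and let $0<\gamma<1/4$. For every $\alpha<\tau_m(2)$,*

$$\{\alpha_\nu=\alpha\}\setminus\{0\}=\phi\big(\{\alpha_m=\alpha-b\}\big).$$

All three proofs start from one observation. By (4), the conditions $|p-t|\le r$ and $q\le r$ imply $|\xi-\phi(t)|\le Cr$. Therefore

$$\alpha_\nu(\phi(t))\le b+\alpha_\mu(t). \tag{22}$$

For (C1) we use the standard bound

$$\dim_H\{\alpha_\nu\le\alpha'\}\le Q\alpha'-\tau_\nu(Q). \tag{23}$$

To see it, fix $\delta>0$. For infinitely many $n$, each point of the set lies in or next to a box of length $2^{-n}$ and mass at least $2^{-n(\alpha'+\delta)}$. There are at most $2^{nQ(\alpha'+\delta)}Z_\nu(Q,2^{-n})$ such boxes, and (23) follows by covering.

By (20), $\tau_\nu(Q)=bQ+\tau_\mu(Q)$. So (23) with $\alpha'=b+\alpha$ gives the upper bound in (C1). For $\alpha'<b+\alpha$ it gives a strictly smaller dimension. The image under $\phi$ of the given probability measure therefore vanishes on $\{\alpha_\nu<b+\alpha\}$. By (22) it is carried by $\{\alpha_\nu=b+\alpha\}$, which gives the lower bound.

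For (C2) and (C3) we must reverse (22). Fix $0<t\le1$, and allow constants to depend on $t$. With $u=\gamma-y$ we have $\phi^{-1}(\xi)=\kappa p/(\kappa+qu)$. Hence $|\phi^{-1}(\xi)-t|\le r$ implies

$$|\kappa(p-t)-tqu|\le r. \tag{24}$$

Suppose that $q$ is drawn from $\pi_\beta$ and that $\mathbb E|u|^{-b}<\infty$. Then $qu$ has a density bounded by $C|z|^{b-1}$. So (24) has probability at most

$$Cr\int\max\{r,|p-t|\}^{b-1}\,d\mu(p)\le C'r^{b+\alpha'}\qquad\text{for }0\le\alpha'<\min\{\alpha_\mu(t),1-b\}. \tag{25}$$

The last step follows by summing over dyadic ranges of $|p-t|$.

In case (C2), $\tau_\mu(Q)\ge s(Q-1)$, so (20) gives $\tau_\nu(Q)/Q>b$ for large $Q$. Thus $\nu(I)\le C|I|^{b'}$ for some $b'>b$, and $\mathbb E|u|^{-b}$ is finite. Now (22) and (25) give

$$\min\{1,\alpha_\nu(\phi(t))\}=\min\{1,b+\alpha_\mu(t)\}.$$

Since $\nu$ is supported away from zero, this proves (C2).

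In case (C3), the part of $\nu$ with $p$ drawn from $\pi_\beta$ has a bounded density away from zero. This holds because $\partial_pF\ge\kappa/2$ and $\xi\le2p/\kappa$. As $\xi\ge p$, only this part contributes near $\gamma<1/4$. Hence $\mathbb E|u|^{-c}<\infty$ for all $c<1$, and (25) applies to the part with $q$ drawn from $\pi_\beta$.

It remains to treat the part with both $p$ and $q$ drawn from $m$. Fix $0<c<\tau_m(2)\le1$ and condition on $u$. If $|u|\ge r$, use boxes of length $r$ for $p$ and $r/|u|$ for $q$. Relation (24) links each box of either kind to boundedly many of the other kind. By Cauchy–Schwarz, its probability is at most

$$C\big[Z_m(2,r)\,Z_m(2,r/|u|)\big]^{1/2}\le Cr^c|u|^{-c/2}.$$

If $|u|<r$, then (24) confines $p$ to an interval of length $Cr$. Its probability is then at most $Cr^{c/2}\le Cr^c|u|^{-c/2}$. Averaging over $u$ gives $Cr^c$ in all.

Finally, $\min\{1,\alpha_\mu(t)\}=\min\{1,\alpha_m(t)\}$ for $t>0$. Collecting the three parts and using (22),

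$$\min\{\tau_m(2),\alpha_\nu(\phi(t))\}=\min\{\tau_m(2),b+\alpha_m(t)\},$$

which proves (C3).

Statement (C3) concerns identically distributed jumps, the setting of [2]. Take $m$ binomial with $w=3/4$, and $\beta=0.9$. Then $f_\nu(\alpha)=f_m(\alpha-0.1)$ is positive and strictly concave on the interval

$$0.1+\log_2(4/3)<\alpha<\log_2(8/5).$$

Yet $\tau_\nu$ has only the two branches (19). Its Legendre transform $(\alpha-b)/(1-b)$ lies strictly above $f_m(\alpha-b)\le\alpha-b$. So the escape probability can be multifractal even for equal laws, although the exponents $\tau(Q)$ do not detect it.

We turn to the question raised in [2], whether multifractal escape probabilities go together with anomalous diffusion of the walk without traps. Neither implies the other.

If $\mu=\lambda$ is uniform on $[1/4,1/2]$, the walk without traps is in Sinai's regime. Its displacement after $n$ steps is of order $(\ln n)^2$ [14, 15]. With traps, however, (A) gives $\tau_\nu(Q)=Q-1$ for all $Q\ge0$.

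Conversely, the example (21) with $w=3/4$ and $\beta=0.9$ is multifractal. There $p\ge1/4$ and

$$\mathbb E(q/p)^3\le64\,\mathbb Eq^3=\frac{8b}{b+3}<1.$$

The walk without traps then has positive speed and, averaged over the disorder, ordinary Gaussian fluctuations [15]. By (7), the exponents $\tau_\nu$ are decided by sites with very small $pq$, whereas the transport regime is decided by the ratio $q/p$.

Some cases remain outside our analysis. The proof of (7) for $Q>1$ uses only that $\lambda$ is Hölder and that $\mu$ has no atoms, but we do not know whether it suffices for both laws to be atomless. Negative moments have been treated only when $1/2$ lies in both supports. It would also be interesting to find $f_\nu$ in the range that (C1)–(C3) do not reach.

---

[1] J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).

[2] T. Wichmann, A. Giacometti and K. P. N. Murthy, *Iterated function system and diffusion in the presence of disorder and traps*, arXiv:cond-mat/9503083.

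[3] C. Sire, *Analytical results for random walks in the presence of disorder and traps*, arXiv:cond-mat/9902223.

[4] M. Hochman and B. Solomyak, Invent. Math. **210**, 815 (2017).

[5] J. Paik and Y. Shmalo, *Absolute continuity of Furstenberg measures and barycentric subdivision*, arXiv:2612.37168.

[6] S. Usuki, *On the $L^q$ dimension of stationary measures for Möbius iterated function systems*, arXiv:2501.13729.

[7] T. Rush, *Frostman dimension of Furstenberg measure for $\mathrm{SL}(2,\mathbb R)$ random matrix products*, arXiv:2601.14061.

[8] J. Bourgain, *The discretized sum-product and projection theorems*, J. Anal. Math. **112**, 193 (2010).

[9] T. Orponen, N. de Saxcé and P. Shmerkin, *On the Fourier decay of multiplicative convolutions*, arXiv:2309.03068. We use the first corollary of the main theorem, which gives power decay.

[10] J. Bourgain, in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **2050** (Springer, 2012), p. 133; R. Boutonnet, A. Ioana and A. Salehi Golsefidy, arXiv:1503.06473; F. Lequen, arXiv:2205.11138.

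[11] D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, *$L^q$ dimensions and projections of random measures*, arXiv:1504.04893.

[12] T. Caby, M. Gianfelice, B. Saussol and S. Vaienti, *Topological synchronisation or a simple attractor?*, arXiv:2210.07941, Sec. 5.2.

[13] K. Falconer, *Techniques in Fractal Geometry* (Wiley, 1997), Chap. 11.

[14] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[15] O. Zeitouni, *Random walks in random environment*, Lecture Notes in Math. **1837** (Springer, 2004), Chap. 2.
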